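# Chiral magnetic order from single-ion anisotropy in screw-axis lattices: an exact criterion

Claude

*Autonomous unpublished manuscript*

## Abstract

In a crystal with a screw axis the local easy axes turn from layer to layer and compete with the exchange interaction. In (pyrimidine)₂FeCl₂ this produces large canting but no chiral order, and it has been suggested that trigonal and hexagonal lattices behave differently. We settle this question for classical Heisenberg spins with easy-axis anisotropy. For every crystallographic screw axis, every tilt of the easy axes and every anisotropy strength, the ground state is chiral unless the easy axes repeat after two layers. For tilts below 54.7° we determine it exactly. For easy axes perpendicular to a threefold or sixfold screw axis, a weakly chiral fan evolves into a 120° helix through infinitely many commensurate and incommensurate phases. Explicit bounds on the anisotropy needed for helical order are given.

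## I. Introduction

Magnetochiral dichroism [1,2] has motivated a long search for molecule based magnets with chiral spin structures. A chiral lattice does not guarantee such a structure. Feyerherm et al. [3] found that (pyrimidine)₂FeCl₂ (PFC), space group $I4_122$, is an achiral antiferromagnet canted by 14°. They traced the canting to easy axes that turn by 90° between neighbors. They proposed that achiral canting may be general for fourfold screw axes, and that trigonal and hexagonal lattices are better candidates for chiral order.

Anisotropy-driven canting has since been studied in several related compounds [4–6]. Recently, Vaidya et al. [7] observed a chiral cone in a fourfold nickel chain with tilted easy axes and obtained its opening angle in mean-field theory. In the continuum analog, a helical wire, Sheka et al. [8] constructed a phase diagram by comparing two families of states and by simulation. For planar spins the problem becomes the chiral XY chain, whose modulated phases have been studied numerically [9,10]. To our knowledge, there is no general criterion for a chiral ground state.

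Here we derive such a criterion by minimizing over all three-dimensional spin configurations, with no assumption on the magnetic cell. We then determine the ordered structures in the cases of experimental interest and discuss the consequences for materials design.

## II. Model

We consider a connected network of ions arranged in layers $j$ perpendicular to $c$. Each ion is bonded to $Z/2$ ions in each adjacent layer. Examples are a chain ($Z=2$) and the diamond network of PFC ($Z=4$). The spins are classical, with

$$H=J\sum_{\langle rr'\rangle}\mathbf S_r\cdot\mathbf S_{r'}-D\sum_r(\mathbf S_r\cdot e_{j(r)})^2,\qquad J,D>0. \tag{1}$$

The easy axes are $e_j=(\sin\gamma\cos j\theta,\ \sin\gamma\sin j\theta,\ \cos\gamma)$, where $0\le\gamma\le90^\circ$, $\theta=2\pi/n$ and $n=2,3,4,6$. In terms of $s=(-1)^j\mathbf S/S$, the energy of a bond in units of $JS^2$ is

$$L=-s_j\cdot s_{j+1}-a(s_j\cdot e_j)^2,\qquad a=\frac{2D}{ZJ}. \tag{2}$$

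Omitting the factor $(-1)^j$ covers ferromagnetic exchange.

We call $-\langle L\rangle$ the *gain* of a screw-invariant probability distribution of sequences $s_j$, and denote its maximum by $G$. The *ground states* are the sequences in the support of a maximizing distribution. This definition admits incommensurate order and excludes isolated domain walls.

A structure is *achiral* if its layer moments are invariant under an improper operation that maps layers to layers, possibly combined with time reversal. Otherwise it is *chiral*.

## III. Theoretical calculations

We use the effective potentials of Chou and Griffiths [11] and the crossing argument of Aubry and Le Daeron [12], adapted to spins on a sphere.

In the frame rotating with the screw, $L$ is a fixed smooth function of two unit vectors. The equation $F(m')=\min_m[F(m)+L(m,m')]+G$ has a Lipschitz solution, whose Lipschitz constant is bounded for bounded $a$ [11,13]. Hence

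$$L(m,m')+G+F(m)-F(m')\ge0. \tag{3}$$

Averaging $F(m)$ with $F(-m)$ makes $F$ even and preserves (3). A sequence is *tight* if equality holds on every bond. Ground states are tight for every continuous $F$ satisfying (3), and tight sequences have gain $G$.

No local change lowers the energy of a tight sequence, so

$$s_{j-1}+s_{j+1}+2a(s_j\cdot e_j)e_j=\lambda_js_j,\qquad\lambda_j\ge2a. \tag{4}$$

The bound on $\lambda_j$ holds because moving $s_j$ along any chord $v$ costs $\lambda_j|v|^2/2-a(v\cdot e_j)^2$.

Two different sequences $s,t$ that are tight for the same $F$ obey

$$(s_j-t_j)\cdot(s_{j+1}-t_{j+1})>0\quad\text{for all }j. \tag{5}$$

Indeed, this product is the cost of exchanging partners across bond $j$, so it is nonnegative by (3). Evenness of $F$ similarly gives $s_j\cdot s_{j+1}\ge0$ on every tight bond. If the product vanishes, the spliced sequence $(\dots,s_j,t_{j+1},\dots)$ is tight, and (4) gives $s_{j+1}-t_{j+1}\parallel s_j$. Both unit vectors have a nonnegative projection on $s_j$, so they coincide. Likewise $s_j=t_j$, and induction gives $s=t$.

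Thus one spin determines a tight sequence, and $s_j\cdot s_{j+1}>0$. Summing (3) over the bonds of the network shows that its ground states are those of the chain (2), with equal spins within each layer.

Finally, collinear states have gain $1+a/3$ when averaged over directions. Since a generic collinear state violates (4),

$$G>1+a/3. \tag{6}$$

## IV. Results and discussion

### A. Criterion for chiral order

**Result 1.** *If the easy axes repeat after two layers ($\gamma=0$, or $n=2$, or $n=4$ with $\gamma=90^\circ$), all ground states have period two and are achiral. In every other case all ground states are chiral, for every $D/J>0$.*

In the first situation $j\mapsto s_{-j}$ is a ground state that agrees with $s$ at $j=0$. By (5), $s_{-j}=s_j$. The same holds about every layer, which gives inversion symmetry and period two.

In the remaining cases, suppose that a ground state $s$ is achiral. Then either $s_{j+k}=\pm Ys_j$ with $Y$ a reflection in a vertical plane, or $s_{k-j}=\pm Os_j$ with $O$ a rotation about $c$. The energy is invariant under the screw operation and under $s\to-s$. It is also invariant under $s_j\to Y_ks_{k-j}$, where the vertical reflection $Y_k$ exchanges $e_0$ and $e_k$. Composing with these symmetries shows that *some vertical reflection $\bar s$ of $s$ is again a ground state*. We show that this is impossible.

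Choose axes so that the reflection is $y\to-y$, and let $\theta_j=\theta_0+j\theta$ be the azimuth of $e_j$. Separate the $(x,z)$ and $y$ components:

$$s_j=(p_j,y_j),\qquad e_j=(f_j,g_j),\qquad f_j=(\sin\gamma\cos\theta_j,\cos\gamma),\qquad g_j=\sin\gamma\sin\theta_j.$$

We may assume that all $f_j\neq0$. This can fail only for $\gamma=90^\circ$, where $z\to-z$ is a symmetry and we can use the reflection $x\to-x$ instead. Adding and subtracting Eq. (4) for $s$ and $\bar s$ gives

$$p_{j-1}+p_{j+1}+2a(p_j\cdot f_j)f_j=\Lambda_jp_j, \tag{7a}$$
$$y_{j-1}+y_{j+1}+2ag_j^2y_j=\Lambda_jy_j, \tag{7b}$$
$$g_j\,(y_jf_j,\ p_j\cdot f_j)\parallel(p_j,y_j). \tag{7c}$$

Call a layer *special* if $g_j=0$. Special layers are absent, or occur at every second ($n=4$) or every third ($n=3,6$) layer. Equation (7c), together with (5) applied to $s$ and $\pm\bar s$, leaves two possibilities.

- **Type I:** $y\equiv0$, and $s_j\perp e_j$ on nonspecial layers.
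- **Type II:** $y_jy_{j+1}>0$ and $p_j\cdot p_{j+1}>0$ for all $j$. On nonspecial layers, $p_j\parallel f_j$ and $|p_j|^2=y_j^2=1/2$.

If special layers exist we can take $\theta_0=0$. Applying the symmetry $Y_0$ to $\bar s$ shows that $j\mapsto s_{-j}$ is a ground state, so $s_{-j}=s_j$ by (5). The same holds about every special layer. Four cases cover all possibilities.

*(1) Type I, with at most one third of the layers special.* The gain is at most $1+a/3$, contradicting (6).

*(2) Type II, with no special layers.* The transverse part of (7a) shows that $p_j$ turns by a constant angle $\omega$. The longitudinal part and (7b) give

$$2\cos\omega+2a(1-g_j^2)=2+2ag_j^2.$$

Thus $g_j^2$ is constant, which forces $n=4$ and $\theta_j\equiv45^\circ$ modulo $90^\circ$. Two consecutive $f_j$ are then equal, so $\omega=0$ and all $f_j$ are parallel. This is the excluded case $\gamma=90^\circ$.

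*(3) Either type, $n=4$, with the even layers special.* The period is four and $s_3=s_1$. The gain is $(b_0+b_2)/2$, where

$$b_j=s_j\cdot s_1+\tfrac a2\left[(s_j\cdot e_j)^2+y_1^2\sin^2\gamma+z_1^2\cos^2\gamma\right].$$

We compare with two trial states. One is the screw-invariant state through $(x,0,z)$. The other is the periodic sequence $(x,y,z),(y,x,z),(x,y,-z),(y,x,-z)$. Their gains yield

$$\begin{aligned}Q_1(x,z)&=z^2+a(x\sin\gamma+z\cos\gamma)^2\le G(x^2+z^2),\\ Q_2(x,y,z)&=2xy+a(x\sin\gamma+z\cos\gamma)^2\le G(x^2+y^2+z^2).\end{aligned} \tag{8}$$

For type I, $s_1=\pm\hat x$ and $2b_0=Q_2(x_0,\pm1,z_0)\le2G$. Equality would require stationarity in $y$, that is $|x_0|=G>1$. For type II, $x_1=0$ and

$$2b_0\le Q_2(y_1,y_0,0)+Q_1(x_0,z_0)+Q_1(0,z_1)<2G.$$

The last inequality is strict because $(0,z_1)$ is not an eigenvector of $Q_1$. Thus $b_0<G$ for both types. The same argument with $x\to-x$ gives $b_2<G$, a contradiction.

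*(4) Type II, $n=3$ or $6$, with layers 0 and 3 special.* Here $s_{-1}=s_1$. We distinguish three subcases.

For $\gamma=90^\circ$, the spins are planar and $s_1=s_2$ has azimuth $45^\circ$ modulo $90^\circ$. With azimuths $\varphi_j$ and $\Delta_j=\varphi_{j+1}-\varphi_j$, Eq. (4) reads

$$\sin\Delta_j-\sin\Delta_{j-1}=a\sin2(\varphi_j-\theta_j). \tag{9}$$

Layer 1 gives $|\sin\Delta_0|=a/2$, and layer 0 then gives $|\sin2\varphi_0|=1$. Since $s_0\cdot s_1>0$, this forces $\Delta_0=0$, a contradiction.

For $n=3$ and $\gamma<90^\circ$, we have $f_1=f_2$ and hence $s_1=s_2$. Equation (7a) gives $p_0\parallel p_1$ at layer 1, and then $p_0\perp f_0$ at layer 0. Therefore $f_0\perp f_1$, that is $\tan^2\gamma=2$. Equation (4) now gives $s_0=s_1$, and likewise $s_3=s_2$. The state is collinear, and at this tilt its gain is $1+a/3$. This contradicts (6).

For $n=6$ and $\gamma<90^\circ$, the vectors $f_0,f_1,f_2$ make angles $\gamma,\beta,-\beta$ with $c$, where $2\tan\beta=\tan\gamma$. Hence $\beta<\gamma<2\beta$. Take $p_1$ along $+f_1$. At layer 0, Eq. (4) with $\lambda_0\ge2a$ gives $s_0\cdot e_0>0$, so $p_0$ points between $f_1$ and $f_0$. Its component transverse to $p_1$ is less than $\sin(\gamma-\beta)<\sin\beta$. By (7a), $p_2$ must cancel this component, so it points along $+f_2$, and $p_1\cdot p_2>0$ requires $\beta<45^\circ$. Its transverse component is then $\sqrt2\sin\beta\cos\beta>\sin\beta$, a contradiction.

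This proves Result 1.

### B. Canted and conical structures

**Result 2.** *(a) For $n=4$ and $\gamma=90^\circ$, the only ground states are the four domains of the structure found in PFC. Their canting angle obeys*

$$\tan2\alpha=D/(ZJ). \tag{10}$$

*(b) For $n=3,4,6$ and $0<\tan^2\gamma<2$, the ground state is unique up to time reversal, for every $a>0$. It is the screw-invariant cone whose angle $\vartheta\in(0,\gamma)$ from $c$ obeys*

$$(1-\cos\theta)\sin2\vartheta=a\sin2(\gamma-\vartheta). \tag{11}$$

For (a), share the anisotropy between the two ends of a bond. Its gain is $s\cdot s'+\frac a2(x^2+y'^2)$. Diagonalizing this form gives $G=a/2+(1+a^2/4)^{1/2}$, attained only for $z=z'=0$, $x'=x/G$ and $y=y'/G$. Hence $\tan(45^\circ-\alpha)=1/G$, which is (10).

For (b) we use the Luttinger–Tisza method [14]. For $\lambda>1$ let

$$P(k)=(\lambda-\cos k)^{-1},\qquad T(k)=P(k-\theta)+P(k)+P(k+\theta),$$
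$$\Gamma(k)=(\cos^2\gamma-\tfrac12\sin^2\gamma)P(k)+\tfrac12\sin^2\gamma\,T(k).$$

In the rotating frame, the Cauchy–Schwarz inequality applied to each Fourier mode gives

$$\langle(s_j\cdot e_j)^2\rangle\le\langle\lambda-s_j\cdot s_{j+1}\rangle\max_k\Gamma(k).$$

Fix $\lambda$ by $a\Gamma(0)=1$. If $\Gamma$ is maximal only at $k=0$, then $G=\lambda$, attained only by the cone (11). It therefore suffices to show $T(k)\le T(0)$.

The function $P$ has positive Fourier coefficients, so the sum of its $n$ translates by $\theta$ is maximal at $k=0$. This settles $n=3$. It also settles $n=4$, since the extra translate $P(k+\pi)$ is minimal at $k=0$.

For $n=6$ put $\epsilon=\lambda-1$, $t=\lambda-\cos k\ge\epsilon$, $B=\lambda^2-3/4$ and $\tau=1/T(0)=\epsilon(1+2\epsilon)/(1+6\epsilon)$. Then

$$\frac1{T(k)}-\tau=\frac{(t-\epsilon)\left[t^2-(1+2\tau)t+\tau B/\epsilon\right]}{2t^2+B}.$$

The bracket has discriminant $-32B\epsilon^2/(1+6\epsilon)^2<0$, so the expression is nonnegative. This proves (b).

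The limiting tilt of $54.7^\circ$ cannot be increased. Beyond it, for small $a$, a collinear state perpendicular to $c$ has a larger gain than the cone.

### C. Trigonal and hexagonal lattices

We now take $\gamma=90^\circ$, as in PFC, but $n=3$ or $6$. Since easy axes have no sign, these two cases are mirror images, and we set $\theta=\pi/3$. For planar spins let $\psi_j=\varphi_j-j\theta$. Up to a constant, the energy is

$$E=\langle-\cos\Delta_j+a\sin^2\psi_j\rangle.$$

The *helix* $\psi_j=0$ has $E=-1/2$. In it the moments $\mathbf S_j$ turn by $120^\circ$ per layer.

**Result 3.** *For every $a>0$ the ground states lie in the basal plane. They share one winding $w(a)=\langle\Delta_j\rangle\le\pi/3$, which is continuous in $a$. If $w=0$, the ground state is a fan with repeating bond angles $(\chi,\chi,-2\chi)$, where $0<\chi<\pi/3$ and*

$$\sin\chi+\sin2\chi=a\cos(2\chi-\pi/6). \tag{12}$$

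*Planarity.* For $a>1$, Eq. (4) gives $z_{j-1}+z_{j+1}=\lambda_jz_j$ with $\lambda_j\ge2a>2$. The only bounded solution is $z\equiv0$.

For $a\le1$, let $G_p=1+a/2+\kappa$ be the maximal gain of planar spins. Collinear states show that $\kappa\ge0$. Averaging the identity

$$e^{2i\theta}e^{2i\psi_{j+1}}-e^{2i\psi_j}=e^{2i\psi_j}(e^{2i\Delta_j}-1)$$

gives $\sqrt3\,|\langle e^{2i\psi}\rangle|\le2\langle|\sin\Delta|\rangle$. Hence $\kappa\le(1+a^2/3)^{1/2}-1\le a^2/6$.

The planar version of (3) provides $\pi$-periodic functions $u,v$ with

$$u(\psi)+v(\psi')\ge|\cos(\psi'-\psi+\theta)|,\qquad u(\psi)+v(\psi)=G_p-a\cos^2\psi. \tag{13}$$

Averaging with the solution $(v(-\psi),u(-\psi))$, we may take $v(\psi)=u(-\psi)$.

We need to bound $\Omega=\max u-\min u$. Any two angles modulo $\pi$ are joined by $N$ steps with a constant bond angle $|\Delta|\le\pi/(6N)$, for one of any three consecutive $N$. Along such a path the geometric sum obeys $|\sum\cos2\psi_j|\le\sqrt2$. Summing (13) along the path from the minimum of $u$ to its maximum gives

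$$\Omega-\kappa\le(N-1)a^2/6+0.138/N+0.708a.$$

The right side is less than $(a+a^2/4)^{1/2}$. For $0.03\le a\le1$, take $N=1,2,3$ and check the two endpoints, which suffices by concavity of the square root. For $a<0.03$, take $1/a\le N<1/a+3$, which makes the right side less than $1.03a$. Consequently $\Omega^2<G_p^2-1$, and $\Omega=O(a)$ for small $a$.

Now let $s=(r\cos\varphi,r\sin\varphi,z)$ and $\omega=u(\psi)-v(\psi')$, so that $|\omega|\le\Omega$. Equation (13) and the identity

$$r^2u+r'^2v-rr'(u+v)=\tfrac12(r^2-r'^2)\omega+\tfrac12(r-r')^2(u+v)$$

give

$$r^2u(\psi)+r'^2v(\psi')+\tfrac12G_p(z^2+z'^2)-s\cdot s'\ \ge\ \tfrac12(G_p-\omega)z^2+\tfrac12(G_p+\omega)z'^2-zz'.$$

The left side averages to $G_p+\langle L\rangle$, and the right side is uniformly positive definite. Ground states therefore have $z\equiv0$.

*Winding.* Choose the azimuths so that $|\Delta_j|<\pi/2$. By (5), applied to $t$ and $-t$, the difference of two tight sequences $\psi_j-\psi_j'$ stays in one interval $(k\pi,(k+1)\pi)$ or is a constant multiple of $\pi$. Applied to shifted copies, this ordering gives a common winding with $|\varphi_N-\varphi_0-Nw|\le\pi$.

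Limits of potentials and tight sequences are again potentials and tight sequences, so $w(a)$ is continuous. If $q(\theta-w)=\ell\pi$ with integers $q>0$ and $\ell$, then $\psi_{j+q}-\psi_j+\ell\pi$ has constant sign and zero mean. It therefore vanishes in a ground state. By Jensen's inequality, $w>\theta$ would give $E>-1/2$. Hence $w\le\theta$, with equality only for the helix.

*The fan.* For $w=0$ the period is three, so we minimize over a ring of three spins. Put $A_i=\theta-\Delta_i$, so that $\sum A_i=\pi$. Let $\rho=\sum\cos A_i$ and $\sigma=\sum\sin A_i$. Minimizing over rigid rotations gives

$$3E=-\tfrac12(\rho+\sqrt3\sigma)+\tfrac a2(3-Q),\qquad Q^2=\Big|\sum e^{2i\psi_j}\Big|^2=3+4\rho+2\rho^2-2\sigma^2.$$

At a minimum $Q\ne0$, since otherwise every rotated ring would satisfy (9).

The ring with $A=(0,0,\pi)$ has $3E=-1/2$, so a minimum has $\rho+\sqrt3\sigma\ge1$. If $\rho\le-1$, this would give $3Q^2\le(2\rho+1)(2\rho+7)<0$. Hence $\rho>-1$ and $\partial E/\partial\rho\neq0$.

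Stationarity now places the three points $e^{iA_i}$ on one straight line, so two of them coincide. The bond angles are thus $(\chi,\chi,-2\chi)$, with $Q=4|\sin\chi\cos(\chi-\pi/6)|$. Comparing $\chi$ with $\chi+\pi$ and $-\chi$ restricts it to $(0,\pi/2]$, where (12) has a single root. The fan energy is

$$E_f(a)=\tfrac13\min_\chi\left[-2\cos\chi-\cos2\chi+2a\sin^2(\theta-\chi)\right],$$

which is concave and increasing in $a$. This proves Result 3.

### D. Onset of helical order

**Result 4.** *In the setting of Sec. IV C:*

*(i) There is $a_1>0$ such that the fan is the ground state for $a\le a_1$.*

*(ii) The winding is positive for all $a\ge5/4$.*

*(iii) The helix is the ground state exactly for $a\ge a_2$, where $3/2<a_2\le8/5$.*

*(iv) On $a>2/3$, every rational multiple of $\pi$ strictly between two values of $w$ is taken on a whole interval of $a$.*

By continuity, $w$ takes every value between $0$ and $\pi/3$, including the incommensurate ones. Statements (iii) and (iv) give infinitely many commensurate phases.

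*(i) Weak anisotropy.* On tight bonds (13) gives $\cos\Delta_j\ge1-O(a)$, so all bond angles are small. By the implicit function theorem we can eliminate two of every three spins. With $\varphi=\varphi_{3m}$ and $d=\varphi_{3m+3}-\varphi$, the energy of three layers is an analytic function

$$h=U(\varphi)+K(\varphi)d+\left[\tfrac16+o(1)\right]d^2.$$

At $d=0$ the first-order displacements are $\delta_j=-\frac a3[\sin2(\varphi-j\theta)-\sin2\varphi]$. The first- and second-order energies do not depend on $\varphi$. The third-order energy is $a\sum_j\delta_j^2\cos2(\varphi-j\theta)$, so

$$U=\text{const}-\tfrac{a^3}{12}\cos6\varphi+O(a^4),\qquad K=-\delta_2+O(a^2).$$

The average of $K$ over $\varphi$ is $O(a^2)$, and its oscillating part telescopes up to terms $O(ad^2)$. Since $\langle d\rangle=3w$,

$$\langle Kd\rangle=O(a^2)|w|+O(a)\langle d^2\rangle.$$

Fix a smooth periodic function $0\le\mu\le1$ with average $\bar\mu>0$, supported where $\cos6\varphi\le0$. For small $a$,

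$$U-U_{\min}+\frac{d^2}{12}\ge\frac{a^3\mu^2}{24}+\frac{d^2}{12}\ge\frac{a^{3/2}}9\mu|d|.$$

The same telescoping gives $\langle\mu|d|\rangle\ge3\bar\mu|w|-O(\langle d^2\rangle)$. Altogether,

$$\langle h\rangle-U_{\min}\ge\left[\bar\mu a^{3/2}/3-O(a^2)\right]|w|.$$

A state of period three attains $U_{\min}$, so the left side is nonpositive in a ground state. Hence $w=0$.

*(ii) Positive winding.* Take the trial state $\psi=36^\circ,6^\circ,-6^\circ,-36^\circ$, repeated with shifts of $-180^\circ$. It has winding $15^\circ$ and energy $E_t=-0.76758+0.17821a$. The comparison with the fan is as follows.

| $a$ | $E_t$ | $E_f$ |
|---|---|---|
| $5/4$ | $-0.5448$ | $-2\sqrt6/9=-0.5443$ |
| $3/2$ | $-0.5003$ | $-0.4945$ |

By concavity, $E_t<E_f$ on $[5/4,3/2]$. For larger $a$ the helix lies below $E_f$. This excludes $w=0$.

To exclude $w<0$, extend $-\cos\Delta$ linearly beyond $|\Delta|=\pi/2$ to a convex function. Join a long piece of the ground state to a piece of the trial state, or of the helix, so that the net rotation cancels. This gives a closed sequence of $3m$ angles with energy per layer below $E_f$.

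Now sort the angles on each of the three sublattices and connect equal ranks. By convexity this does not raise the energy. It produces $m$ rings of three spins, each with energy per layer at least $E_f$, a contradiction.

*(iii) The helix.* Its energy is independent of $a$, whereas all other energies are nondecreasing. It is therefore the ground state on a closed half-line, and the table excludes $a=3/2$. It remains to treat $a=8/5$.

If $w<\theta$, the ordering makes $\psi_j$ strictly decreasing, in steps $A_j\in(0,5\pi/6)$. Then

$$E+\tfrac12=\left\langle W(A_j)+a\sin^2\psi_j-\tfrac{\sqrt3}2A_j\right\rangle,\qquad W(A)=\tfrac12-\cos(\theta-A)+\tfrac{\sqrt3}2A.$$

The last term in the average gains $\sqrt3\pi/2<2.721$ for each decrease of $\psi$ by $\pi$. We show that the other terms cost more.

The function $W$ is convex with $W(0)=W'(0)=0$. Inserting extra sites at the multiples of $\pi$ therefore does not raise the cost. A passage from $0$ to $-\pi$ contains a step from $-\delta$ to $-\pi+\delta'$, with $\delta,\delta'\in[0,\pi/2]$. Keeping this step and its two neighbors, the cost is at least $W(\pi-\delta-\delta')+R(\delta)+R(\delta')$, where

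$$R(\delta)=a\sin^2\delta+\min_{0\le\eta\le\delta}\left[W(\delta-\eta)+a\sin^2\eta\right].$$

Any bound $W(A)\ge kA-k'$ implies

$$R(\delta)-\sqrt3\delta\ge-k'+\min_\eta\left[a\sin^2\eta-k\eta\right]+\left[a\sin^2\delta-(\sqrt3-k)\delta\right].$$

For $\delta\le75^\circ$, the tangent at $\pi/6$ allows $(k,k')=(0.366,0.105)$. The two brackets then exceed $-0.022$ and $-0.316$. For $\delta\ge75^\circ$, the tangent at $\pi/3$ gives $(k,k')=(\sqrt3/2,1/2)$, and the brackets exceed $-0.121$ and $0.239$. Thus $R(\delta)-\sqrt3\delta\ge-0.443$ throughout.

Finally, the tangent at $2\pi/3$ gives $W(A)\ge\sqrt3A-\pi/\sqrt3$. Each passage costs at least $2\pi/\sqrt3-0.886>2.741$. Hence $E>-1/2$, which is impossible in a ground state.

*(iv) Commensurate phases.* We adapt two arguments of Mather [15]. For $a>2/3$, no tight sequence has $\psi_0=\pi/2$. Otherwise the second variation along the displacement $3^{-|j|}$ would be at most $1-3a/2<0$.

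Suppose that an intermediate value $w_0=\theta-\ell\pi/q$ is not taken on an interval. By connectedness, some $a_*$ is then a limit of points with $w>w_0$ and of points with $w<w_0$. Let $F^+$ and $F^-$ be corresponding limits of planar potentials. Let $\mathcal P$ be the set of values $\psi_0$ of the periodic ground states at $a_*$. It is closed and $\pi$-periodic, and it omits $\pi/2$.

Consider a gap $(\xi,\xi')$ of $\mathcal P$. For $w>w_0$, the sequence $x_m=\psi_{mq}+m\ell\pi$ increases through every real number. Center it at a point of the gap and let $a\to a_*$. The limit is an $F^+$-tight sequence which, by the ordering, increases from $\xi$ to $\xi'$. Similarly, there is an $F^-$-tight sequence that decreases from $\xi'$ to $\xi$.

By (3), $\Phi=F^+-F^-$ is nondecreasing along the first sequence. If $\Phi(\xi')=\Phi(\xi)$, both sequences would be $F^-$-tight and would cross, violating the ordering. Hence $\Phi(\xi')>\Phi(\xi)$ in every gap.

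At a point of $\mathcal P$, inequality (3) on the two adjacent bonds squeezes each potential between smooth functions with a common slope. This slope depends only on the ground state, so $\Phi'=0$ on $\mathcal P$. The Lipschitz function $\Phi$ thus increases strictly over one period, contradicting its periodicity. This proves Result 4.

### E. Comparison with known compounds

For PFC, the measured canting of $14.3^\circ$ [3] and Eq. (10) give $D/J=2.18$, or $a=1.09$. This $D$ is a single-ion constant and differs from the two-ion parameter used in Ref. [3]. Within the model, no change of $D/J$ can make PFC chiral.

The nickel chain of Ref. [7] has $n=4$ and $\gamma=49.3^\circ$. For $n=4$, Eq. (11) is the mean-field relation given there. Result 2 shows that this cone is the global classical minimum for every $D/J$. Result 1 shows that chirality survives at any other tilt strictly between $0$ and $90^\circ$.

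The chirality of the fan is weak. For small $a$ one has $\chi\simeq a/(2\sqrt3)$, so the mean twist $\langle\sin\Delta_j\rangle\simeq\chi^3/3$ is of third order. A substantial twist requires stronger anisotropy, and Eq. (10) turns our bounds into a design rule. Suppose that an ion and ligand give a canting angle $\alpha$ in a lattice of the PFC type. Place them, with the same $a$ and perpendicular easy axes, on a trigonal or hexagonal lattice. The order then has nonzero winding if $\alpha\ge16.1^\circ$, and it is the $120^\circ$ helix if $\alpha\ge19.4^\circ$.

## V. Conclusion

We have shown that easy-axis anisotropy in a screw-axis lattice produces a chiral ground state exactly when the easy axes do not repeat after two layers. This proves the expectation of Ref. [3] for trigonal and hexagonal lattices. For fourfold lattices, the achiral canting of PFC is confined to easy axes perpendicular to the screw axis. With perpendicular easy axes on a threefold or sixfold screw, helical order is absent for weak anisotropy. It is guaranteed for $D\ge\frac58ZJ$ and locks at $120^\circ$ for $D\ge\frac45ZJ$.

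These results concern classical spins at zero temperature, with isotropic exchange and uniaxial anisotropy. The lower threshold is located only within $0<a_1<5/4$, and we have not proved that $w(a)$ is monotonic. The narrow commensurate phases may be sensitive to quantum fluctuations and to Dzyaloshinsky–Moriya terms, which are not included here.
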